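\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\SHI}{\mathit{SHI}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\IY}[1]{[\![#1]\!]}
\newcommand{\wPhi}{\widehat\Phi}

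\title{Crossing change on $\mathfrak{gl}_N$ tangle homology and a converse to the categorified FI relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Yoshida extended Khovanov homology to singular tangles by taking cones of a degree zero crossing change. They showed that the resulting complex is contractible when a double point sits on a kink, which is the FI relation.
We construct such a crossing change on the integral equivariant $\mathfrak{gl}_N$ tangle complex for every $N\ge2$, and we prove a converse to the FI relation.
For every $N$, every non-zero coefficient ring and any number of double points, the homology of a singular link vanishes if and only if one of its double points is nugatory.
In particular, the crossing change map of an ordinary link is an isomorphism only at a nugatory crossing.
The converse comes from a rank inequality between singular link homology and sutured instanton homology.
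\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The aim of this paper is to decide exactly when a Vassiliev derivative of Khovanov homology vanishes.
We treat all the $\mathfrak{gl}_N$ homologies of Khovanov and Rozansky~\cite{KR} together, so we first extend them to singular tangles (Main Theorem~\ref{main:genus1}).
We then show that the extended complex is contractible precisely when some double point is nugatory (Main Theorem~\ref{main:converse}).

Let $D_+$, $D_-$, $D_0$ and $D_\times$ be diagrams that agree except at one site, where they have a positive crossing, a negative crossing, the oriented smoothing and a double point respectively.
When the diagram consists of that site alone, we write $\sigma_+$, $\sigma_-$, $\sigma_0$ and $\sigma_\times$.
In Vassiliev theory~\cite{Vassiliev,BirmanLin}, a link invariant $v$ is extended to singular links by the rule $v(D_\times)=v(D_+)-v(D_-)$.
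The extension is zero whenever two adjacent legs of a double point are joined to form a monogon.
This is the \emph{FI relation}.

Ito and Yoshida~\cite{IY2} lifted both statements to Bar-Natan's complex of cobordisms~\cite{BarNatan}, over any commutative ring $k$.
They found a chain map $\wPhi$ of bidegree $(0,0)$ from the negative to the positive crossing, called the \emph{genus-one morphism}.
They proved that it is invariant under the moves of double points and commutes with the first Reidemeister move.
The rule
\begin{equation}
\label{eq:skein}
C(D_\times)=\Cone\bigl(\wPhi\colon C(D_-)\to C(D_+)\bigr)
\end{equation}
then defines an invariant $C(T)=\IY{T}$ of singular tangles, which is contractible if a double point carries a monogon.
We write $\Kh(L;k)$ for the resulting Khovanov homology of a singular link $L$.
The case $k=\mathbb F_2$ goes back to~\cite{IY1}.
Later work decomposed the complex for one double point~\cite{Yoshida} and established a four-term relation~\cite{IY3}.
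These results leave two questions.

\begin{problem}
\label{prob}
Does the construction extend, with its FI relation, from $\mathfrak{sl}_2$ to $\mathfrak{gl}_N$?
Can the complex of a singular link be contractible for any reason other than the FI relation?
\end{problem}

Let $C_N$ be the tangle complex built from $\mathfrak{gl}_N$ foams over $\mathbb Z[e_1,\dots,e_N]$.
Our first result answers the first question.

\begin{mainthm}[Proposition~\ref{prop:unique}, Theorems~\ref{thm:moves}, \ref{thm:RI} and~\ref{thm:singular}]
\label{main:genus1}
Let $N\ge2$.
The homotopy classes of chain maps $C_N(\sigma_-)\to C_N(\sigma_+)$ of bidegree $(0,0)$ form an infinite cyclic group.
It has a generator $\wPhi$ with the following properties:
\begin{enumerate}[label=\upshape(\arabic*)]
\item it is invariant under the moves of double points;
\item it commutes with the equivalences for the first Reidemeister move, suitably signed;
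\item the rule \eqref{eq:skein} extends the homotopy type of $C_N$ to an invariant of singular tangles.
\end{enumerate}
\end{mainthm}

We write $\KR_N(L;k)$ for the homology of a singular link obtained from $C_N$ by setting all $e_i=0$ and taking coefficients in $k$.

Draw a double point $b$ with both branches pointing upward.
Its \emph{crossing circle} $c_b$ is a small loop around the two left legs.
We call $b$ \emph{nugatory} if $c_b$ is null-homotopic in the complement of the singular tangle.
Equivalently, in some diagram the two legs on one side of $b$ are joined through a singular tangle with two ends.
Our principal result answers the second question.

\begin{mainthm}[Proposition~\ref{prop:FI}, Section~\ref{sec:proof}]
\label{main:converse}
Let $T$ be a singular tangle with any number of double points, let $N\ge2$, and let $k$ be a non-zero commutative ring.
The following are equivalent:
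\begin{enumerate}[label=\upshape(\alph*)]
\item $T$ has a nugatory double point;
\item the Ito--Yoshida complex $\IY{T}$ over $k$ is contractible;
\item the complex $C_N(T)$ is contractible.
\end{enumerate}
If $T$ is a singular link, they are also equivalent to each of
\begin{enumerate}[label=\upshape(\alph*),resume]
\item $\Kh(T;k)=0$;
\item $\KR_N(T;k)=0$.
\end{enumerate}
\end{mainthm}

Thus part (2) of Main Theorem~\ref{main:genus1} describes essentially the only situation in which $\wPhi$ is invertible.

\begin{maincor}
Let $L_-$ and $L_+$ be ordinary links related by a crossing change, and let $k\ne0$.
The genus-one morphism is an isomorphism on $\Kh(-;k)$, or on $\KR_N(-;k)$, if and only if the crossing circle bounds a disc in the complement of $L_+$.
\end{maincor}

This is a statement about one particular map.
It does not prove the cosmetic crossing conjecture, for which see~\cite{KLMWZ,SJLee}.

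Main Theorem~\ref{main:converse} rests on a version of the Kronheimer--Mrowka rank inequality~\cite{KM2} for singular links.
Let $L^+$ be the link obtained from $L$ by resolving every double point positively.
Let $M_L$ be the exterior of $L^+\cup\bigcup_b c_b$ in $S^3$.
Let $\gamma_L$ consist of two meridians of each component of $L^+$ and two zero-framed longitudes of each $c_b$, the two curves in each pair being oppositely oriented.

\begin{mainthm}[Section~\ref{sec:proof}]
\label{main:rank}
Let $H$ be $\Kh(-;\mathbb C)$ or $\KR_N(-;\mathbb C)$.
There is a constant $a$, depending only on $H$, such that every singular link $L$ with $n\ge1$ components and $r$ double points satisfies
\[
\dim\SHI(M_L,\gamma_L)\le 2^{n-1}a^r\dim H(L).
\]
\end{mainthm}

The proof needs no spectral sequence for singular links.
We replace each crossing circle by a Whitehead double whose clasp has $j$ full twists, and obtain an ordinary link.
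Its instanton knot homology has dimension at least $j^r\dim\SHI(M_L,\gamma_L)$.
On the other hand, the dimension of its homology $H$ is bounded by a polynomial in $j$ whose coefficient of $j^r$ is at most a constant times $\dim H(L)$.
We compare the two by Xie's inequality~\cite{Xie} and let $j\to\infty$.

We now describe the closest earlier work.
Shirokova and Webster~\cite{SW} constructed a wall-crossing morphism on the rational $\mathfrak{sl}_N$ and HOMFLY-PT homologies of braid closures, and used its cones for singular links.
The idea of a Vassiliev derivative for general $N$ is theirs, and we do not compare their map with ours.
What Main Theorem~\ref{main:genus1} adds is the integral equivariant theory for tangles, the uniqueness, and the FI relation.
For $N=2$, crossing change maps are used in~\cite{CCKK,ISST} to assign maps to immersed surfaces.
Our uniqueness argument follows Bar-Natan's treatment of movie moves~\cite[\S8]{BarNatan}.

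Main Theorem~\ref{main:converse} belongs with the detection of split links by Lipshitz and Sarkar~\cite{LS} and Wang~\cite{Wang2}, of trivial bands by Wang~\cite{Wang1}, and of split Conway tangles by Kotelskiy, Lidman, Moore, Watson and Zibrowius~\cite{KLMWZ}.
The last of these, combined with~\cite{Yoshida}, comes close to the case of one double point with $N=2$ and $k=\mathbb F_2$.
We know of no earlier non-vanishing criterion for several double points.
The idea of following Khovanov homology as a band is twisted is taken from~\cite{Wang1,Wang2,KLMWZ}.
The periodicity argument in Lemma~\ref{lem:remove} is modelled on the theory of categorified Jones--Wenzl projectors~\cite{CK,Hogancamp}.

The paper is organized as follows.
Section~\ref{sec:review} recalls singular tangles and foams.
The genus-one morphism for $\mathfrak{gl}_N$ is defined in Section~\ref{sec:genus1}, and its invariance is proved in Section~\ref{sec:invariance}.
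Section~\ref{sec:singular} extends the complex to singular tangles and proves the FI relation.
Section~\ref{sec:converse} proves the converse and ends with examples.

\section{The universal Khovanov--Rozansky complex}
\label{sec:review}

\subsection{Singular tangles}

Singular tangles are oriented, lie in a $3$-ball, and have finitely many transverse double points.
They are considered up to smooth ambient isotopy fixing the boundary.
Singular links are also regarded as lying in $S^3$.
Two diagrams represent the same singular tangle exactly when they are related by Reidemeister moves and the following \emph{moves of double points}, taken with all orientations~\cite{Kauffman,BEHY}:
\begin{enumerate}[label=(S\arabic*)]
\item a strand slides over, or under, a double point;
\item in a two-strand twist region made of one double point and one crossing, the two exchange places.
\end{enumerate}

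The exterior $E(T)$ is obtained by removing a small ball $O_b$ about each double point $b$ and a thin tube about the rest of $T$.
It meets $\partial O_b$ in a four-holed sphere.
Up to isotopy, $c_b$ is the curve on this sphere that separates the left legs from the right legs.

\begin{definition}
A double point $b$ of $T$ is \emph{nugatory} if $c_b$ is null-homotopic in $E(T)$.
\end{definition}

In that case $c_b$ bounds a disc in $E(T)$ by Dehn's lemma.
Together with a disc in $O_b$, it forms a sphere that meets $T$ only at $b$.
Shrinking the ball bounded by this sphere gives a diagram in which the two legs on one side of $b$ are joined through a singular tangle with two ends.
Conversely, a double point of this form is clearly nugatory.

\subsection{Foams}

Fix $N\ge2$.
Put $R_N=\mathbb Z[e_1,\dots,e_N]$ with $\deg e_i=2i$, and let $\deg x=2$.
Define
\[
p(x)=x^N-e_1x^{N-1}+\dots+(-1)^Ne_N,\qquad A=R_N[x]/(p),
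\]
\[
\varphi=\frac{p(x_1)-p(x_2)}{x_1-x_2}\in A\otimes A,
\]
where tensor products are over $R_N$.
The element $\varphi$ is non-zero and homogeneous of degree $2N-2$.

We use the categories of $\mathfrak{gl}_N$ webs and foams over $R_N$ of Robert and Wagner~\cite{RobertWagner}, with the planar composition described in~\cite{ETW}.
The symbol $\Hom$ denotes foams of all degrees.
A foam $\Gamma\to\Gamma'$ of degree $i$ is regarded as a degree zero morphism $\Gamma\{m\}\to\Gamma'\{m+i\}$.

Let $\uparrow$ be a single arc and $I=\sigma_0$ a pair of upward arcs.
Let $W$ be the web in which the two arcs merge into an edge of thickness two and split again.
The zip and unzip foams $z\colon I\to W$ and $z^*\colon W\to I$ have degree $1$.

The space $\Hom(\Gamma,\Gamma')$ is, up to a shift, the state space of the closed web obtained by gluing $\Gamma'$ to the reflection of $\Gamma$.
State spaces are free over $R_N$ and multiplicative under disjoint union.
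The state space of a circle is $A$.
That of the theta web is the equivariant cohomology $(A\otimes A)/(\varphi)$ of the variety of flags $\mathbb C\subset\mathbb C^2\subset\mathbb C^N$, and it is generated by the foam made of three half-discs~\cite{RobertWagner}.
We use these facts in the following form.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\End(\uparrow)=A$ and $\End(I)=A\otimes A$, where $x_1$ and $x_2$ are dots on the two sheets.
\item\label{F2} The maps $f\mapsto zf$ and $f\mapsto fz^*$ identify $(A\otimes A)/(\varphi)$ with $\Hom(I,W)$ and with $\Hom(W,I)$.
\item\label{F3} Adding the same disjoint arc to the source and the target tensors a $\Hom$ space with $A$.
\item\label{F4} If $\Gamma$ has the same boundary as $I$, and $\operatorname{cl}\Gamma$ is obtained by joining its two right ends, then $\Hom(\uparrow,\operatorname{cl}\Gamma)\cong\Hom(I,\Gamma)$ up to a shift, naturally in $\Gamma$.
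\end{enumerate}

\subsection{The complex of a tangle}

Complexes are bounded and cohomologically graded, with $Y[1]^i=Y^{i+1}$.
Underlining the term of degree zero, put
\[
C_N(\sigma_+)=\Bigl(\underline{I\{N-1\}}\xrightarrow{z}W\{N\}\Bigr),\qquad
C_N(\sigma_-)=\Bigl(W\{-N\}\xrightarrow{z^*}\underline{I\{1-N\}}\Bigr).
\]
The complex $C_N(D)$ of a tangle diagram is the planar composite of the complexes of its crossings.
Planar composition preserves homotopy equivalences and commutes with cones.

\begin{theorem}[\cite{KR,QR,ETW}]
\label{thm:Reidemeister}
Diagrams related by Reidemeister moves have complexes that are homotopy equivalent by maps of bidegree $(0,0)$.
\end{theorem}

See~\cite[\S1]{ETW} for integral coefficients.
The shifts above remove the dependence on the framing.

\section{Genus-one morphism}
\label{sec:genus1}

By \ref{F2} we have $z\varphi=0$ and $\varphi z^*=0$.
Hence $\varphi\colon I\{1-N\}\to I\{N-1\}$ defines a chain map
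\[
\wPhi\colon C_N(\sigma_-)\to C_N(\sigma_+)
\]
of bidegree $(0,0)$.
Following~\cite{IY2}, we call it the \emph{genus-one morphism}.
By planar composition it gives a map $C_N(D_-)\to C_N(D_+)$ for any diagram.
Let $[D_-,D_+]$ be the group of homotopy classes of chain maps $C_N(D_-)\to C_N(D_+)$ of bidegree $(0,0)$.

\begin{proposition}
\label{prop:unique}
If $D_\pm$ is $\sigma_\pm$, or $\sigma_\pm$ together with a disjoint arc, then $[D_-,D_+]$ is infinite cyclic and generated by $\wPhi$.
\end{proposition}
\begin{proof}
The source lies in degrees $-1,0$ and the target in degrees $0,1$.
So there are no non-zero homotopies, and a chain map is an element $f\in\End(I)$ of degree $2N-2$ with $zf=0$ and $fz^*=0$.
By \ref{F1} and \ref{F2}, these equations say that $f$ lies in the ideal $(\varphi)$ of $A\otimes A$.
This ring is torsion-free and non-negatively graded, with $\mathbb Z$ in degree zero.
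Hence the part of $(\varphi)$ in degree $2N-2$ is $\mathbb Z\varphi$.
With an extra arc, \ref{F3} gives the same argument in $A\otimes A\otimes A$.
\end{proof}

\begin{remark}
For $N=2$ we have $\varphi=x_1+x_2-e_1$.
The passage from $\mathfrak{gl}_2$ foams to Bar-Natan's cobordisms replaces $x$ by $e_1-x$ on one of two adjacent sheets.
This turns $\varphi$ into $\pm(x_2-x_1)$, the map used in~\cite{IY2}.
We shall not rely on this comparison, because our arguments apply directly to both theories.
\end{remark}

\section{Invariance}
\label{sec:invariance}

\begin{theorem}
\label{thm:moves}
Let $D$ and $D'$ be the two sides of a move \textup{(S1)} or \textup{(S2)}, and let $D_\pm$ and $D'_\pm$ be their resolutions.
There are homotopy equivalences $f_\pm\colon C_N(D_\pm)\to C_N(D'_\pm)$ of bidegree $(0,0)$ with $f_+\wPhi\simeq\wPhi f_-$.
\end{theorem}
\begin{proof}
Attaching a crossing to two adjacent boundary points defines a functor between homotopy categories of complexes.
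By the second Reidemeister move, attaching the opposite crossing gives an inverse functor.
So the functor is an equivalence, and it preserves bidegrees.

Each of $D$ and $D'$ is obtained by attaching crossings to a single double point, accompanied by a disjoint arc in the case (S1).
By Proposition~\ref{prop:unique}, both $[D_-,D_+]$ and $[D'_-,D'_+]$ are therefore infinite cyclic and generated by $\wPhi$.

The diagrams $D_\pm$ and $D'_\pm$ are related by Reidemeister moves.
Choose equivalences $f_\pm$ by Theorem~\ref{thm:Reidemeister}.
Then $g\mapsto f_+gf_-^{-1}$ is an isomorphism $[D_-,D_+]\to[D'_-,D'_+]$, so it sends $\wPhi$ to $\pm\wPhi$.
Replace $f_+$ by $-f_+$ if necessary.
\end{proof}

Let $\kappa_\pm$ be the kink obtained by joining the two right ends of $\sigma_\pm$.
Let $\rho_\pm\colon{\uparrow}\to C_N(\kappa_\pm)$ be homotopy equivalences of bidegree $(0,0)$.

\begin{theorem}
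\label{thm:RI}
We have $\wPhi\rho_-=\pm\rho_+$.
In particular, $\wPhi\colon C_N(\kappa_-)\to C_N(\kappa_+)$ is a homotopy equivalence.
\end{theorem}
\begin{proof}
Apply $\Hom(\uparrow,-)$ and use \ref{F4}.
The complex for $\kappa_+$ becomes the projection $A\otimes A\to(A\otimes A)/(\varphi)$, so its $H^0$ is the ideal $(\varphi)$.
The complex for $\kappa_-$ ends with $A\otimes A$ in degree zero, so its $H^0$ is a quotient of $A\otimes A$.
The map $\wPhi$ is multiplication by $\varphi$, and is therefore onto on $H^0$.

The equivalences $\rho_\pm$ identify both groups $H^0$ with $\End(\uparrow)=A$.
They identify $\wPhi$ with multiplication by $\rho_+^{-1}\wPhi\rho_-$.
This element has degree zero, so it is an integer, and surjectivity forces it to be $\pm1$.
Thus $\wPhi\rho_-\simeq\pm\rho_+$.
Equality holds because $C_N(\kappa_+)$ is zero in degree $-1$.
\end{proof}

\section{The universal complex for singular tangles}
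\label{sec:singular}

\subsection{Definition and invariance}

Put $C_N(\sigma_\times)=\Cone(\wPhi)$.
For a singular diagram $D$, let $C_N(D)$ be the planar composite of the complexes of its crossings and double points.

\begin{theorem}
\label{thm:singular}
The homotopy type of $C_N(D)$ is an invariant of singular tangles.
It satisfies \eqref{eq:skein} at every double point, and it is contractible if a double point carries a monogon.
\end{theorem}
\begin{proof}
Planar composition commutes with cones, which gives \eqref{eq:skein}.
It preserves homotopy equivalences, so invariance can be checked on the local diagrams of the moves.
For Reidemeister moves this is Theorem~\ref{thm:Reidemeister}.
For (S1) and (S2), the homotopy commutative square of Theorem~\ref{thm:moves} induces a homotopy equivalence of cones.
A monogon on the right gives a contractible cone by Theorem~\ref{thm:RI}.
A monogon on the left is isotopic to one on the right, by a half turn about the strand.
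\end{proof}

This completes the proof of Main Theorem~\ref{main:genus1}.

From now on, $C$ denotes either $C_N$ or the Ito--Yoshida complex $\IY{-}$, and we ignore the internal grading.
We use only the following properties, which for $\IY{-}$ come from the construction and results of~\cite[\S5]{IY2}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $C(D)$ is the planar composite of bounded complexes assigned to the crossings and double points, and its homotopy type is an isotopy invariant.
\item\label{P2} The skein relation \eqref{eq:skein} holds.
\item\label{P3} There are degreewise split exact sequences
\begin{gather*}
0\to C(D_W)[-1]\to C(D_+)\to C(D_0)\to0,\\
0\to C(D_0)\to C(D_-)\to C(D_W)[1]\to0.
\end{gather*}
Here $C(D_W)$ is the composite with $W$ in place of the crossing.
For $\IY{-}$, the role of $W$ is played by the unoriented smoothing.
\item\label{P4} $C(D)$ is contractible if a double point of $D$ carries a monogon.
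\end{enumerate}
Property \ref{P3} is immediate from the two-term complexes of the crossings.
It shows that
\begin{equation}
\label{eq:period}
C(D_0)\simeq0\quad\Longrightarrow\quad C(D_-)\simeq C(D_+)[2].
\end{equation}

\subsection{The FI relation}

We shall use the usual skein induction twice.

\begin{lemma}
\label{lem:induction}
Fix a boundary consisting of two points, or of four points with alternating orientations.
Let $\mathcal P$ be a set of isotopy classes of singular tangles with this boundary.
Suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item $\mathcal P$ contains every diagram with neither crossings nor double points;
\item if $\tau_+,\tau_-\in\mathcal P$, then $\tau_\times\in\mathcal P$;
\item if $\tau_0\in\mathcal P$, then $\tau_+\in\mathcal P$ if and only if $\tau_-\in\mathcal P$.
\end{enumerate}
Then $\mathcal P$ contains every singular tangle with this boundary.
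\end{lemma}
\begin{proof}
By (ii) it suffices to treat ordinary diagrams.
We use induction on the number of crossings.
By (iii) and the induction hypothesis we may switch crossings freely, so we may assume that the diagram is descending.
Its components are then unknotted and lie at different heights.
Each arc joins an incoming point to an outgoing one, so the ends of two arcs do not interleave.
Hence the tangle has a diagram without crossings, and (i) applies.
\end{proof}

\begin{proposition}
\label{prop:FI}
If $T$ has a nugatory double point, then $C(T)$ is contractible.
\end{proposition}
\begin{proof}
Choose a diagram in which the two legs on one side of the double point are joined through a two-ended singular tangle.
Let $\mathcal P$ be the set of two-ended singular tangles which, when inserted there, give a contractible complex.
Condition (i) of Lemma~\ref{lem:induction} follows from \ref{P1} and \ref{P4}.
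Condition (ii) follows from \ref{P2}, and (iii) from \eqref{eq:period}.
So every two-ended singular tangle lies in $\mathcal P$.
\end{proof}

\section{The converse of the FI relation}
\label{sec:converse}

Let $H$ be $\Kh(-;\mathbb C)$ or $\KR_N(-;\mathbb C)$, according to the choice of $C$.
Put $d(L)=\dim H(L)$.
The long exact sequence of \ref{P2} shows that
\begin{equation}
\label{eq:triangle}
\text{each of } d(L_+),\ d(L_-),\ d(L_\times)\text{ is at most the sum of the other two.}
\end{equation}
By \ref{P3}, both $d(L_+)$ and $d(L_-)$ differ from the dimension of the homology of $L_W$ by at most $d(L_0)$.
Hence
\begin{equation}
\label{eq:switch}
|d(L_+)-d(L_-)|\le2\,d(L_0).
\end{equation}
Finally, the K\"unneth formula for split unions gives
\begin{equation}
\label{eq:kunneth}
d(L\sqcup L')=d(L)\,d(L').
\end{equation}

\subsection{Sutured instanton homology}

Let $\SHI$ be the sutured instanton homology of Kronheimer and Mrowka~\cite{KM1}, over $\mathbb C$.
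For an ordinary link $J$, the group $\KHI(J)$ is $\SHI$ of the exterior of $J$ with two meridional sutures on each boundary torus.
We need the following known results, in which all sutured manifolds are balanced.

\begin{theorem}
\label{thm:known}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item \textup{\cite[Proposition~7.11]{KM1}}
Let $(M',\gamma')$ be obtained by decomposing $(M,\gamma)$ along an oriented surface without closed components, each of whose boundary circles crosses the sutures.
Then $\SHI(M',\gamma')$ is a direct summand of $\SHI(M,\gamma)$.
\item \textup{\cite[\S6.3 and \S7.5]{KM1}}
$\SHI$ takes disjoint unions to tensor products.
\item \textup{\cite[Theorem~7.12]{KM1}}
If $(M,\gamma)$ is taut, then $\SHI(M,\gamma)\ne0$.
\item \textup{\cite{Li}}
For a solid torus with two sutures, each running $j\ge1$ times in the longitudinal direction, $\dim\SHI=j$.
\item \textup{\cite{Xie,RoseWedrich}}
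An ordinary link $J$ with $m\ge1$ components satisfies $\dim\KHI(J)\le2^{m-1}d(J)$.
\end{enumerate}
\end{theorem}

We explain how (e) follows from the references.
By~\cite[Theorem~1.1]{Xie}, the number $2\dim\KHI(J)$ is at most the rank of the homology of the Koszul complex of $m$ operators on $\Kh(J;\mathbb Z)$.
That complex has rank $2^m\dim\Kh(J;\mathbb C)$, which proves (e) for $\Kh$.
By~\cite{RoseWedrich}, there is a spectral sequence from $\KR_N(J;\mathbb C)$ to the deformation with $p=x^2(x-1)^{N-2}$.
The deformation splits over the colourings of the components of $J$ by the roots of $p$.
The constant colouring by $0$ contributes the $\mathfrak{sl}_2$ homology of $J$.
Hence $\dim\KR_N(J;\mathbb C)\ge\dim\Kh(J;\mathbb C)$, which proves (e) for $\KR_N$.

Now fix a singular link $L\subset S^3$ with $n\ge1$ components and $r$ double points.
Each crossing circle $c_b$ bounds a small disc $\Delta_b$ that meets $L^+$ in two points, one on each left leg.

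\begin{lemma}
\label{lem:taut}
Suppose that $L$ has no nugatory double point.
Then every suture of $\gamma_L$ is non-trivial in $\pi_1(M_L)$.
If moreover $E(L)\subset S^3$ is irreducible, then $(M_L,\gamma_L)$ is taut.
\end{lemma}
\begin{proof}
The surfaces $P_b=\Delta_b\cap M_L$ are disjoint pairs of pants.
Cutting $M_L$ along them gives the exterior of $L^+\cup\bigcup_b\Delta_b$.
Enlarge the neighbourhood of each $\Delta_b$ to absorb the adjacent crossing.
This identifies the cut manifold with $E(L)$.
The two copies of $P_b$ become the two halves into which $c_b$ divides the four-holed sphere on $\partial O_b$.

An essential simple closed curve in either half is parallel to $c_b$ or to a meridian of $L$.
The former is non-trivial in $\pi_1(E(L))$ by hypothesis.
The latter is non-trivial because it has linking number $\pm1$ with $L$.
So $M_L$ is obtained from $E(L)$ by gluing pairs of disjoint incompressible subsurfaces of the boundary.
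It follows that $\pi_1(E(L))$ injects into $\pi_1(M_L)$, and that $M_L$ is irreducible if $E(L)$ is.

Every suture is freely homotopic to a meridian or to some $c_b\subset E(L)$, so it is non-trivial.
The surfaces $R_\pm(\gamma_L)$ consist of annuli whose cores are parallel to sutures.
They are therefore incompressible, and they minimize the Thurston norm because their norm is zero.
\end{proof}

\subsection{Belts}

Let $\Lambda$ be a thin collar of $c_b$ in $\Delta_b$.
For $j\ge0$, let $\Lambda_j$ be a small unknotted annulus with $j$ full twists.
Plumb $\Lambda_j$ onto $\Lambda$ along a square $Q$ that runs across $\Lambda$, staying inside a thin solid torus about $c_b$.
Call the resulting oriented surface $F_j$, and put $K_j=\partial F_j$.

The knot $K_j$ is the band sum of the two circles of $\partial\Lambda$ along a short band with $j$ full twists.
We draw these twists as a row of $2j$ crossings between the two oppositely directed edges of the band.
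For $j\ge1$, let $K'_j$ be the singular knot obtained from $K_j$ by turning the first crossing of the row into a double point.
Put $K_\times=K'_1$.
We refer to all these curves as \emph{belts} at $b$.

Number the double points of $L$.
For $s\in\{\times,0,1,2,\dots\}^r$, let $L^+(s)$ be the union of $L^+$ with the belt $K_{s_i}$ at the $i$-th double point, for each $i$.
Then $J_j=L^+(j,\dots,j)$ is an ordinary link with $n+r$ components.

\begin{lemma}
\label{lem:lower}
For $j\ge1$ we have $j^r\dim\SHI(M_L,\gamma_L)\le\dim\KHI(J_j)$.
\end{lemma}
\begin{proof}
Start with the exterior of $J_j$ with meridional sutures, and decompose along the $r$ copies of $F_j$.
Each copy has one boundary circle, which crosses the sutures twice.
The result is the exterior of $L^+$ and of the thickened surfaces $F_j\times[-1,1]$.
It has meridional sutures along $L^+$ and the suture $\partial F_j\times\{0\}$ on each thickened surface.

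Next we undo the plumbings, as in~\cite{Gabai,Juhasz}.
At each $b$ there is a sphere that meets $F_j$ in $Q$ and bounds a ball $B$ containing $\Lambda_j$.
The ball is disjoint from $\Lambda\setminus Q$, from $L^+$ and from the other surfaces.
The part of this sphere outside the thickened surface is a properly embedded disc $S$.
Its boundary crosses the suture at the four corners of $Q$.

Cutting along $S$ separates the part of the manifold inside $B$ from the rest.
On the outer piece, the copy of $S$ takes the place of the face $Q\times\{\pm1\}$ that lay inside $B$.
On the inner piece, the other copy takes the place of the opposite face.
One of these faces lies in $R_+$ and the other in $R_-$.
So we can orient $S$ in such a way that each copy has the sign of the face it replaces.
With this orientation, the decomposition leaves the exterior of $\Lambda$ with sutures $\partial\Lambda$ on the outside.
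On the inside it leaves the exterior of $\Lambda_j$ in $S^3$ with sutures $\partial\Lambda_j$.

Doing this at every $b$ gives the disjoint union of $(M_L,\gamma_L)$ and $r$ solid tori.
Each solid torus has two sutures that run $j$ times in the longitudinal direction.
The lemma follows from parts (a), (b) and (d) of Theorem~\ref{thm:known}.
\end{proof}

\begin{lemma}
\label{lem:upper}
As $j\to\infty$, we have $d(J_j)\le j^r\,d\bigl(L^+(\times,\dots,\times)\bigr)+O(j^{r-1})$.
\end{lemma}
\begin{proof}
Fix arbitrary belts at all sites but one, and write $d[K]$ for the value of $d$ when the remaining belt is $K$.
The two resolutions of $K'_j$ are $K_j$ and $K_{j-1}$.
So \eqref{eq:triangle} gives
\[
d[K_j]\le d[K_{j-1}]+d[K'_j]\qquad(j\ge1).
\]

For $j\ge2$, switching the last crossing of the row turns $K'_j$ into $K'_{j-1}$.
The oriented smoothing of that crossing cuts the band.
It leaves the double point on a twisted stub, where it is nugatory.
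By Proposition~\ref{prop:FI} and \eqref{eq:switch}, we get $d[K'_j]=d[K'_{j-1}]$.
Hence $d[K'_j]=d[K_\times]$ for all $j\ge1$, and
\[
d[K_j]\le d[K_0]+j\,d[K_\times].
\]
Applying this at each site in turn gives
\[
d(J_j)\le\sum_{s\in\{0,\times\}^r}j^{\#\{i\,:\,s_i=\times\}}\,d\bigl(L^+(s)\bigr).
\qedhere
\]
\end{proof}

It remains to remove the singular belts and restore the double points of $L$.

\begin{lemma}
\label{lem:remove}
There is a constant $a'$, depending only on $H$, such that
\[
d\bigl(L^+(\times,\dots,\times)\bigr)\le(a')^r\,d(L).
\]
\end{lemma}
\begin{proof}
Let $\alpha$ and $\alpha'$ be singular tangles with the same boundary as a crossing.
Write $\alpha\preceq\alpha'$ if there is a constant $c$ such that
\[
d(U[\alpha])\le c\,d(U[\alpha'])
\]
for every singular diagram $U[-]$ that completes them to singular links.

Consider singular tangles $\tau$ with the boundary of two oppositely directed horizontal strands.
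Let $\tau*\sigma$ be the result of attaching $\tau$ to the two left legs of $\sigma\in\{\sigma_+,\sigma_-,\sigma_0,\sigma_\times\}$.
Let $\beta$ consist of the two horizontal strands and the belt $K_\times$ around them.
The singular link $L^+(\times,\dots,\times)$ is obtained from $L$ by replacing every $\sigma_\times$ with $\beta*\sigma_+$.
It therefore suffices to prove that
\begin{equation}
\label{eq:two-steps}
\beta*\sigma_+\;\preceq\;\beta*\sigma_\times\;\preceq\;\sigma_\times,
\end{equation}
and to apply this at each of the $r$ sites in turn.

For the second relation, let $\mathcal P$ be the set of $\tau$ with $\tau*\sigma_\times\preceq\sigma_\times$.
Apart from split unknots, a diagram $\tau$ with neither crossings nor double points is a pair of horizontal strands or a pair of turnbacks.
In the first case $\tau\in\mathcal P$ by \eqref{eq:kunneth}.
In the second case the double point of $\tau*\sigma_\times$ carries a monogon, so $\tau\in\mathcal P$ by \ref{P4}.
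Conditions (ii) and (iii) of Lemma~\ref{lem:induction} follow from \eqref{eq:triangle} and \eqref{eq:switch}.
Hence $\beta\in\mathcal P$.

For the first relation, look at $\beta*\sigma_0$.
The two strands through the belt are now joined by a turnback, which can be withdrawn from the belt.
After this, the inner circle of $\partial\Lambda$ bounds a disc disjoint from the strands.
Shrinking that end of the band along the disc shows that the double point of $K_\times$ is nugatory.
So $C(\beta*\sigma_0)\simeq0$ by Proposition~\ref{prop:FI}.
By \eqref{eq:period} there is a homotopy equivalence
\[
\theta\colon C(\beta*\sigma_+)[2]\to C(\beta*\sigma_-).
\]
The composite $u=\wPhi\theta$ is a chain endomorphism of $C(\beta*\sigma_+)$ that changes the cohomological degree by two.
This complex is bounded, so $u^\ell=0$ for some $\ell\ge1$ that depends only on the fixed diagram of $\beta$.

For any $U$, the map $u$ induces an operator $u_*$ on $H(U[\beta*\sigma_+])$ with $u_*^\ell=0$.
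Since $\theta$ induces an isomorphism, the kernels of $u_*$ and $\wPhi_*$ have the same dimension.
The long exact sequence of \ref{P2} now gives
\[
d(U[\beta*\sigma_+])\le\ell\dim\ker u_*=\ell\dim\ker\wPhi_*\le\ell\,d(U[\beta*\sigma_\times]).
\]
This proves \eqref{eq:two-steps}.
\end{proof}

\subsection{Proofs of Main Theorems~\ref{main:converse} and~\ref{main:rank}}
\label{sec:proof}

\begin{proof}[Proof of Main Theorem~\ref{main:rank}]
For $r=0$ this is Theorem~\ref{thm:known}(e).
For $r\ge1$, combine that inequality with Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:remove}:
\[
j^r\dim\SHI(M_L,\gamma_L)\le2^{n+r-1}d(J_j)\le2^{n+r-1}(a')^r\,j^r\,d(L)+O(j^{r-1}).
\]
Divide by $j^r$ and let $j\to\infty$.
This gives the assertion with $a=2a'$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:converse}]
Proposition~\ref{prop:FI} shows that (a) implies (b) and (c).
For singular links, (b) implies (d) and (c) implies (e).

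Next let $L$ be a singular link with no nugatory double point.
Write it as a split union of singular links $L_1,\dots,L_m$ with irreducible exteriors.
The group $\pi_1(E(L))$ is the free product of the groups $\pi_1(E(L_i))$, so no $L_i$ has a nugatory double point.
By Lemma~\ref{lem:taut}, Theorem~\ref{thm:known}(c) and Main Theorem~\ref{main:rank}, each $d(L_i)$ is positive.
Hence $d(L)>0$ by \eqref{eq:kunneth}.

In either theory, the complex that computes the integral homology of $L$ is a bounded complex of finitely generated free abelian groups.
We have shown that its homology has positive rank.
So it has a direct summand consisting of a single copy of $\mathbb Z$, and its homology with coefficients in any $k\ne0$ is non-zero.
Thus each of (d) and (e) implies (a).

Finally, let $T$ be a singular tangle with $C(T)$ contractible.
Glue $T$ to its reflection in the boundary sphere, with the orientation reversed, to obtain a singular link $L$.
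By \ref{P1}, the complex $C(L)$ is contractible.
By the case of links, some crossing circle of $L$ is null-homotopic in $E(L)$.
The folding map $E(L)\to E(T)$ sends it to a crossing circle of $T$, which is therefore null-homotopic in $E(T)$.
Thus each of (b) and (c) implies (a).
\end{proof}

\begin{proof}[Proof of the Corollary]
By \eqref{eq:skein}, the map is an isomorphism exactly when the homology of $L=L_\times$ vanishes.
By Main Theorem~\ref{main:converse}, this happens exactly when the double point $b$ is nugatory.
If it is nugatory, then $c_b$ bounds a disc in $E(L)$, and hence in the complement of $L_+$.
Conversely, a disc bounded by $c_b$ in the complement of $L_+$ makes the longitude of $c_b$ trivial in $\pi_1(M_L)$.
Then $b$ is nugatory by Lemma~\ref{lem:taut}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $K$ be a singular knot.
A sphere that meets $K$ only at a double point $b$ separates the two loops of $K$ based at $b$.
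So a nugatory double point gives a chord that crosses no other chord in the chord diagram of $K$.
Consequently, if every chord crosses another one, then $\Kh(K;k)$ and $\KR_N(K;k)$ are non-zero for all $N\ge2$ and all $k\ne0$, however $K$ is knotted.
In particular, no Vassiliev derivative of these homologies vanishes identically on singular knots.
\end{example}

\begin{example}
The homologies in conditions (d) and (e) of Main Theorem~\ref{main:converse} cannot be replaced by arbitrary deformations.
The rational Lee homology of a knot has a basis of two canonical classes supported on the oriented resolution~\cite{Lee}.
On each of them, the dots on the two Seifert circles at a crossing act by $1$ and $-1$.
The genus-one morphism of~\cite{IY2} acts there by $\pm(x_2-x_1)$, so it sends canonical classes to $\pm2$ times canonical classes.
It is therefore an isomorphism on Lee homology at every crossing of every knot.
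Thus the Lee homology of a singular knot with one double point is always zero, while its Khovanov homology is zero only if the double point is nugatory.
\end{example}

\begin{thebibliography}{99}

\bibitem{BarNatan} D.~Bar-Natan, Khovanov's homology for tangles and cobordisms, \emph{Geom. Topol.} 9 (2005), 1443--1499.

\bibitem{BEHY} K.~Bataineh, M.~Elhamdadi, M.~Hajij and W.~Youmans, Generating sets of Reidemeister moves of oriented singular links and quandles, \emph{J. Knot Theory Ramifications} 27 (2018).

\bibitem{BirmanLin} J.~S.~Birman and X.-S.~Lin, Knot polynomials and Vassiliev's invariants, \emph{Invent. Math.} 111 (1993), 225--270.

\bibitem{CCKK} S.~Carter, B.~Cooper, M.~Khovanov and V.~Krushkal, An extension of Khovanov homology to immersed surface cobordisms, arXiv:2510.14760.

\bibitem{CK} B.~Cooper and V.~Krushkal, Categorification of the Jones--Wenzl projectors, \emph{Quantum Topol.} 3 (2012), 139--180.

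\bibitem{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, Functoriality of colored link homologies, \emph{Proc. Lond. Math. Soc.} 117 (2018); arXiv:1703.06691.

\bibitem{Gabai} D.~Gabai, Detecting fibred links in $S^3$, \emph{Comment. Math. Helv.} 61 (1986), 519--555.

\bibitem{Hogancamp} M.~Hogancamp, A polynomial action on colored $\mathfrak{sl}_2$ link homology, \emph{Quantum Topol.} 10 (2019), 1--75.

\bibitem{ISST} H.~Imori, T.~Sano, K.~Sato and M.~Taniguchi, Cobordism maps in Khovanov homology and singular instanton homology II, arXiv:2510.09399.

\bibitem{IY1} N.~Ito and J.~Yoshida, Crossing change on Khovanov homology and a categorified Vassiliev skein relation, arXiv:1911.09308.

\bibitem{IY2} N.~Ito and J.~Yoshida, A cobordism realizing crossing change on $\mathfrak{sl}_2$ tangle homology and a categorified Vassiliev skein relation, arXiv:2005.12664.

\bibitem{IY3} N.~Ito and J.~Yoshida, On the four-term relation on Khovanov homology, arXiv:2202.08527.

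\bibitem{Juhasz} A.~Juh\'asz, Floer homology and surface decompositions, \emph{Geom. Topol.} 12 (2008), 299--350.

\bibitem{Kauffman} L.~H.~Kauffman, Invariants of graphs in three-space, \emph{Trans. Amer. Math. Soc.} 311 (1989), 697--710.

\bibitem{KR} M.~Khovanov and L.~Rozansky, Matrix factorizations and link homology, \emph{Fund. Math.} 199 (2008), 1--91.

\bibitem{KLMWZ} A.~Kotelskiy, T.~Lidman, A.~H.~Moore, L.~Watson and C.~Zibrowius, Cosmetic operations and Khovanov multicurves, arXiv:2109.14049.

\bibitem{KM1} P.~B.~Kronheimer and T.~S.~Mrowka, Knots, sutures, and excision, \emph{J. Differential Geom.} 84 (2010), 301--364.

\bibitem{KM2} P.~B.~Kronheimer and T.~S.~Mrowka, Khovanov homology is an unknot-detector, \emph{Publ. Math. IH\'ES} 113 (2011), 97--208.

\bibitem{Lee} E.~S.~Lee, An endomorphism of the Khovanov invariant, \emph{Adv. Math.} 197 (2005), 554--586.

\bibitem{SJLee} S.-J.~Lee, Cosmetic crossings and the knot complement problem, arXiv:2611.24532.

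\bibitem{Li} Z.~Li, Knot homologies in monopole and instanton theories via sutures, arXiv:1901.06679.

\bibitem{LS} R.~Lipshitz and S.~Sarkar, Khovanov homology also detects split links, arXiv:1910.04246.

\bibitem{QR} H.~Queffelec and D.~E.~V.~Rose, The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality, \emph{Adv. Math.} 302 (2016), 1251--1339.

\bibitem{RobertWagner} L.-H.~Robert and E.~Wagner, A closed formula for the evaluation of foams, \emph{Quantum Topol.} 11 (2020); arXiv:1702.04140.

\bibitem{RoseWedrich} D.~E.~V.~Rose and P.~Wedrich, Deformations of colored $\mathfrak{sl}_N$ link homologies via foams, \emph{Geom. Topol.} 20 (2016); arXiv:1501.02567.

\bibitem{SW} N.~Shirokova and B.~Webster, Wall-crossing morphisms in Khovanov--Rozansky homology, arXiv:0706.1388.

\bibitem{Vassiliev} V.~A.~Vassiliev, Cohomology of knot spaces, in \emph{Theory of singularities and its applications}, Adv. Soviet Math. 1, Amer. Math. Soc., 1990, 23--69.

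\bibitem{Wang1} J.~Wang, The cosmetic crossing conjecture for split links, arXiv:2006.01070.

\bibitem{Wang2} J.~Wang, Split link detection for $\mathfrak{sl}(P)$ link homology in characteristic $P$, arXiv:2112.09110.

\bibitem{Xie} Y.~Xie, Earrings, sutures and pointed links, arXiv:1809.09254.

\bibitem{Yoshida} J.~Yoshida, Decomposition of the first Vassiliev derivative of Khovanov homology and its application, arXiv:2007.15867.

\end{thebibliography}

\end{document}
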